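\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,cite}
\newcommand{\BR}{\mathrm{BR}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}

\title{Bounds on lepton flavor violating Higgs decays\\ in the MSSM with a general trilinear term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the decay $h\to\mu\tau$ induced by the bino--slepton loop for an arbitrary complex trilinear matrix. We work in the Higgs alignment limit, to all orders in the slepton mixing and in the Higgs momentum, and require a stable electroweak vacuum. For flavor universal soft masses we prove that no trilinear texture can suppress $\tau\to\mu\gamma$ and $\mu\to e\gamma$ without suppressing $h\to\mu\tau$. If the sleptons are heavier than the bino and than $200$~GeV, and $\tan\beta\lesssim50$, this gives $\BR(h\to\mu\tau)<4\times10^{-8}$, more than three orders of magnitude below the maximum previously obtained for tuned trilinear terms. For soft masses with any flavor structure and any bino mass we prove a second bound, which is $1.7\times10^{-7}$ when the lightest slepton has a mass of $1$~TeV.
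\end{abstract}

\section{Introduction}

In the Standard Model (SM) the rotation that diagonalizes the charged lepton masses also diagonalizes their couplings to the Higgs boson. Neutrino oscillations show that lepton flavor is not conserved in nature, but their effect on Higgs decays is unobservably small. A signal in $h\to\mu\tau$ would therefore point to new particles.

The excess seen in this channel at $8$~TeV was not confirmed, and CMS and ATLAS now limit the branching ratio to $0.15\%$ and $0.18\%$ \cite{CMS,ATLAS}. For the radiative decays, Belle finds $\BR(\tau\to\mu\gamma)<4.2\times10^{-8}$ \cite{Belle}, which is still stronger than the recent Belle~II limit \cite{BelleII}, and MEG~II finds $\BR(\mu\to e\gamma)<1.5\times10^{-13}$ \cite{MEG}.

In the Minimal Supersymmetric Standard Model (MSSM) all these processes are induced by slepton mixing. Espinosa-Casta\~neda, Flores-Baez, G\'omez-Bock and Mondrag\'on \cite{EFGM} took degenerate soft masses and a real symmetric two-family trilinear term, and obtained a finite expression for the bino triangle in $h\to\mu\tau$. They left its joint analysis with the dipole observables \cite{FGM} for later work. Complete one-loop amplitudes and their mass insertion expansions are given in \cite{ACHT,AHMS,Crivellin}.

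How large the rate can be is less settled. The scans of \cite{Hammad} reach about $10^{-8}$ once $\tau\to\mu\gamma$ is imposed, but a scan can miss tuned points. Aloni, Nir and Stamou \cite{ANS} looked for such points. For trilinear flavor violation, with a mass matrix made of $2\times2$ blocks, they found $\BR(h\to\mu\tau)/\BR(h\to\tau\tau)\lesssim2\times10^{-3}$, that is, $\BR(h\to\mu\tau)\lesssim1.3\times10^{-4}$ for a SM-like Higgs boson. Large trilinear terms endanger the vacuum \cite{CD,Park}, and Ref.~\cite{Alvarado} remarked that for a heavy second doublet the stability conditions should be applied to the light fields. Correlations between the Higgs and dipole operators are known at leading order in the heavy masses \cite{Dorsner,CH,Dermisek}. They do not exclude cancellations in $\tau\to\mu\gamma$ when several large mixings are present.

In this work we replace the search over textures by two inequalities. The first, Eq.~(\ref{main}), bounds the Higgs couplings by the dipole couplings for every complex $3\times3$ trilinear matrix. It covers the model of \cite{EFGM} and the block matrices of \cite{ANS}, and its leading coefficient is optimal under our hypotheses. The second, Eq.~(\ref{general}), holds for arbitrary soft masses. To our knowledge neither has been obtained before.

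\section{Sleptons with a general trilinear term}

As in \cite{EFGM,ANS}, we keep the loop with charged sleptons and an unmixed bino of mass $M>0$. We take the Higgs sector in the alignment limit with $\tan\beta\geq1$, and neglect lepton masses in the loops except in the left--right slepton mixing. In the basis of the physical leptons, the mass matrix of $\tilde l=(\tilde l_L,\tilde l_R)$ is
\begin{equation}
\tilde M^2=D+\cX,\qquad
D=\begin{pmatrix}D_L&0\\0&D_R\end{pmatrix},\qquad
\cX=\begin{pmatrix}0&X\\X^\dagger&0\end{pmatrix}.
\end{equation}
The Hermitian matrices $D_{L,R}$ contain the soft masses and the $D$-terms, and
\begin{equation}
X=\frac{v}{\sqrt2}\,(A_l\cos\beta-\mu\,Y_l\sin\beta)
\end{equation}
is an arbitrary complex $3\times3$ matrix. We call $m_1$ the lightest charged slepton mass and assume
\begin{equation}
\omega\equiv\frac{m_h^2}{4m_1^2}<1 .
\end{equation}

We say that the soft masses are \emph{universal} if $D_L=a\,\mathbf 1$ and $D_R=b\,\mathbf 1$, where $a$ and $b$ may differ. The ansatz of \cite{EFGM} is the case $a=b$, with decoupled selectrons and
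\begin{equation}
X=\begin{pmatrix}X_m&A_y\\A_y&X_t\end{pmatrix}
\label{ansatz}
\end{equation}
real in the $\mu$--$\tau$ sector. Below, $\|\cdot\|$ is the operator norm.

\subsection{Higgs coupling with sleptons}

In the alignment limit the light Higgs field multiplies both vacuum expectation values by $s=1+h/v$. The mass matrix becomes $D+s\cX+(s^2-1)\Delta$, where $\Delta=\mathrm{diag}(\Delta_L\mathbf 1,\Delta_R\mathbf 1)$ and
\begin{equation}
\Delta_L=(\tfrac12-s_W^2)M_Z^2|\cos2\beta|,\qquad
\Delta_R=s_W^2M_Z^2|\cos2\beta| .
\end{equation}
Both numbers lie between $0$ and $0.28M_Z^2$, and their sum is at most $M_Z^2/2$. The interaction is then
\begin{equation}
\mathcal L_{h\tilde l\tilde l}=-\frac hv\,\tilde l^\dagger\, T\,\tilde l,\qquad T=\cX+2\Delta .
\end{equation}

\subsection{Vacuum stability}

We use the tree-level potential, with the Higgs self-coupling fixed by the measured $m_h$, and require the electroweak minimum to be the global one. Following the remark of \cite{Alvarado}, we stay on the light Higgs direction, as was done for staus in \cite{HS}.

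Take $\tilde l_L=\xi u_L$ and $\tilde l_R=\xi u_R$, with unit vectors $u_{L,R}$ in flavor space, and write
\begin{equation}
a=u_L^\dagger D_Lu_L,\qquad b=u_R^\dagger D_Ru_R,\qquad x=|u_L^\dagger Xu_R| .
\end{equation}
For a suitable relative phase, the potential measured from the electroweak minimum is
\begin{equation}
V=\frac{m_h^2v^2}{8}(s^2-1)^2+\xi^2\left[a+b+(s^2-1)(\Delta_L+\Delta_R)-2sx\right]+q\,\xi^4 .
\end{equation}
Here $q=M_Z^2/(2v^2)+|u_L^\dagger Y_lu_R|^2$ comes from the $D$- and $F$-terms. A polynomial $c_0+c_1\xi^2+q\xi^4$ is non-negative only if $c_1\geq-2\sqrt{c_0q}$. With $y=\|Y_l\|$, stability therefore implies, for all $s\geq1$,
\begin{equation}
2sx\leq a+b+\tfrac12(s^2-1)\Lambda^2,\qquad
\Lambda^2\equiv M_Z^2+m_h\sqrt{M_Z^2+2y^2v^2}.
\label{Lambda}
\end{equation}
We choose $s^2=2(a+b)/\Lambda^2$ if this exceeds one, and $s=1$ otherwise. In both cases we obtain, for every pair $u_L,u_R$,
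\begin{equation}
x^2\leq\tfrac12\Lambda^2(a+b).
\label{ccb}
\end{equation}
One has $\Lambda\simeq143$~GeV for $y=0.1$ and $\Lambda\simeq181$~GeV for $y=0.5$, which at tree level correspond to $\tan\beta\simeq10$ and $50$. In what follows we only use (\ref{ccb}) and $\Lambda\geq M_Z$. Any weaker condition of this form, for instance one from metastability, can be inserted by enlarging $\Lambda$.

Condition (\ref{ccb}) cannot be relaxed by making the second doublet heavy. The extremal points of \cite{ANS} have $x=4\pi v\,m_1$ and $a=b=m_1^2+x$. For such masses (\ref{ccb}) requires $x\leq\Lambda m_1+\Lambda^2$, which those points exceed by a factor of six or more when $m_1\geq100$~GeV and $y\leq0.5$.

\section{Radiative Higgs decay and dipole transitions}

We define the effective couplings by
\begin{equation}
\mathcal L=-Y_{ij}\,h\,\bar l_{iL}l_{jR}+\frac e2\,d_{ij}\,\bar l_{iL}\sigma^{\mu\nu}l_{jR}F_{\mu\nu}+h.c.
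\end{equation}
For $i\neq j$, summing over charges in the Higgs decay, the widths are
\begin{equation}
\Gamma(h\to l_il_j)=\frac{m_h}{8\pi}\left(|Y_{ij}|^2+|Y_{ji}|^2\right),\qquad
\Gamma(l_j\to l_i\gamma)=\frac{\alpha m_{l_j}^3}{4}\left(|d_{ij}|^2+|d_{ji}|^2\right).
\label{widths}
\end{equation}

The amplitudes are known. We first rewrite them as functions of the matrix $\tilde M^2$, in the spirit of \cite{FET}. Let $t$ be the squared Euclidean loop momentum and
\begin{equation}
G=(t+\tilde M^2)^{-1},\qquad w=\frac{t}{t+M^2},\qquad \epsilon=\frac{g'^2}{16\pi^2}.
\end{equation}
All integrals run over $0<t<\infty$ unless indicated, and a dot denotes $d/dt$.

The left and right bino couplings have magnitudes $g'/\sqrt2$ and $\sqrt2g'$. Up to an overall sign, the loop then gives the lepton mass correction $\delta m=\epsilon M\int w\,G_{LR}$. In the triangle, for lightlike lepton momenta $p_{1,2}$, we expand the two slepton propagators in $k\cdot p_1$ and $k\cdot p_2$ and use the angular average
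\begin{equation}
\left\langle(2k\cdot p_1)^n(2k\cdot p_2)^{n'}\right\rangle
=\delta_{nn'}\,\frac{(2p_1\cdot p_2\;t)^n}{n+1},\qquad 2p_1\cdot p_2=-m_h^2 .
\end{equation}
The resulting series converges because $m_h^2t/(t+m_1^2)^2\leq\omega$. The tree-level coupling is $(m_l-\delta m)/v$, with $m_l$ the diagonal physical mass matrix. Adding both contributions gives, for $i\neq j$,
\begin{equation}
Y_{ij}=-\frac{\epsilon M}{v}\int w\,\Big[G+\sum_{p\geq1}\frac{(m_h^2t)^{p-1}}{p}\,G^pTG^p\Big]_{LR,ij}.
\label{Y}
\end{equation}
The sum is the triangle considered in \cite{EFGM}. The first term is the external leg correction, which is absent there and is needed for decoupling \cite{AHMS,ANS,Crivellin}.

The chirality-flipping dipole is \cite{Hisano}
\begin{equation}
d_{ij}=\epsilon M\int_0^1dz\,\Big[\frac{z(1-z)}{z\tilde M^2+(1-z)M^2}\Big]_{LR,ij}
=\epsilon M\int w\dot w\;G_{LR,ij},
\label{d}
\end{equation}
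where we substituted $z=M^2/(t+M^2)$.

\subsection{Universal soft masses}

For universal masses, the rotations that diagonalize $X$ leave $D$ and $\Delta$ unchanged. The problem splits into $2\times2$ blocks, one for each singular value of $X$. We first compare the two amplitudes for one block, and then restore the flavor structure.

\paragraph{One block.}
Consider a block with any mixing $x$ in $[0,\|X\|]$, and call its masses $m_\pm$. They satisfy $m_+\geq m_-\geq m_1$. We set
\begin{equation}
S=a+b,\qquad P=(t+a)(t+b)-x^2=(t+m_-^2)(t+m_+^2),\qquad r=t+m_-^2 .
\end{equation}
Then $\dot P=2t+S$, and (\ref{ccb}) gives $x^2\leq\Lambda^2S/2$.

Write $(G^p)_{LR}=-xQ_p$, so that $Q_1=1/P$. Since $\det G^p=P^{-p}$, we have $(G^p\cX G^p)_{LR}=xP^{-p}+2x^3Q_p^2$. The amplitudes of the block are $Y=-\epsilon MF_h/v$ and $d=-\epsilon MF_\gamma$, where $F_h=F_X-F_\Delta$ and
\begin{align}
F_\gamma(x)&=\int w\dot w\,\frac xP,\\
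F_X(x)&=\int w\Big[\frac{2x^3}{P^2}+\sum_{p\geq2}\frac{(m_h^2t)^{p-1}}{p}\Big(\frac{x}{P^p}+2x^3Q_p^2\Big)\Big],\label{FX}\\
F_\Delta(x)&=2\int w\sum_{p\geq1}\frac{(m_h^2t)^{p-1}}{p}\,xQ_p\left[\Delta_L(G^p)_{LL}+\Delta_R(G^p)_{RR}\right].
\end{align}
These functions are odd in $x$. As a check, for $a=b$ and small $x$ the first term of (\ref{FX}) reproduces Eq.~(16) of \cite{ANS}. For the ansatz (\ref{ansatz}), with eigenvalues $\lambda_\pm$, the complete bino amplitudes are
\begin{equation}
Y_{\mu\tau}=-\frac{\epsilon MA_y}{v}\,\frac{F_h(\lambda_+)-F_h(\lambda_-)}{\lambda_+-\lambda_-},\qquad
d_{\mu\tau}=-\epsilon MA_y\,\frac{F_\gamma(\lambda_+)-F_\gamma(\lambda_-)}{\lambda_+-\lambda_-}.
\label{divided}
\end{equation}
Flavor violation is thus governed by the derivatives with respect to $x$. That of the dipole is strictly positive:
\begin{equation}
F_\gamma'=\int w\dot w\Big(\frac1P+\frac{2x^2}{P^2}\Big).
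\label{Fg}
\end{equation}

\paragraph{Derivative of the Higgs amplitude.}
By the Neumann series of $G$, the quantities $Q_p$, $(G^p)_{LL}$ and $(G^p)_{RR}$ are power series in $x^2$ with non-negative coefficients. Hence $F_X'$ and $F_\Delta'$ are non-negative, and
\begin{equation}
|F_h'|\leq\max(F_X',F_\Delta').
\label{max}
\end{equation}
The $Q_p$ have the generating function $\sum_pQ_pz^{p-1}=1/P(t-z)$, whose $x$-derivative is $2x/P(t-z)^2$. Comparing coefficients with those of $(1-z/r)^{-2}$ and $(1-z/r)^{-4}$ gives
\begin{equation}
Q_p\leq\frac{p}{r^{p-1}P},\qquad
\partial_xQ_p\leq\binom{p+2}{3}\frac{2x}{r^{p-1}P^2}.
\label{Q}
\end{equation}
Using also $P\geq r^2$ and $m_h^2t/r^2\leq\omega$, the $x$-derivative of the term $p\geq2$ in the bracket of (\ref{FX}) is at most
\begin{equation}
\omega^{p-2}\,\frac{m_h^2t}{2P^2}
+\omega^{p-1}\Big[(2+6p)\frac{x^2}{P^2}+8\binom{p+2}{3}\frac{x^4}{P^3}\Big].
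\end{equation}
The derivative of the first term is $6x^2/P^2+8x^4/P^3$. For $p\geq2$ one has $2+6p\leq6\binom{p+2}{3}$, and $\sum_{p\geq1}\binom{p+2}{3}\omega^{p-1}=(1-\omega)^{-4}$. Therefore
\begin{equation}
F_X'\leq\frac1{(1-\omega)^4}\int w\Big(\frac{6x^2}{P^2}+\frac{8x^4}{P^3}+\frac{m_h^2t}{2P^2}\Big).
\label{FXp}
\end{equation}

The derivative $F_\Delta'$ can only grow if both $\Delta_L$ and $\Delta_R$ are replaced by $\|\Delta\|$. We then use $Q_p\,\mathrm{tr}\,G^p=Q_{2p}$. By (\ref{Q}),
\begin{equation}
\frac{(m_h^2t)^{p-1}}{p}\,\partial_x(xQ_{2p})\leq\frac{\omega^{p-1}}{r}\Big[\frac2P+\frac{(2p+2)(2p+1)}{3}\,\frac{2x^2}{P^2}\Big].
\end{equation}
Both $2$ and $(2p+2)(2p+1)/3$ are at most $4\binom{p+1}{2}$, and $1/r\leq\dot P/P$. Summing over $p$,
\begin{equation}
F_\Delta'\leq\frac{8\|\Delta\|}{(1-\omega)^3}\int w\,\frac{\dot P}{P}\Big(\frac1P+\frac{2x^2}{P^2}\Big).
\label{FDp}
\end{equation}

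\paragraph{Comparison with the dipole.}
We now need to pass from the weight $w$ to the weight $w\dot w$. Let $\eta=\max(1,M^2/m_1^2)$. We have
\begin{equation}
\int\frac{w^2\dot P}{P^{j+1}}=\frac2j\int\frac{w\dot w}{P^j},\qquad
w=w^2+(t+M^2)\,w\dot w ,
\label{parts}
\end{equation}
the first by integration by parts. Moreover $(t+M^2)\dot P/P\leq2\eta$, and $wt=w^2(t+M^2)\leq\eta\,w^2\dot P/2$. It follows that
\begin{equation}
\int\frac{w\dot P}{P^{j+1}}\leq\Big(\frac2j+2\eta\Big)\int\frac{w\dot w}{P^j}\quad(j=1,2),\qquad
\int\frac{wt}{P^2}\leq\eta\int\frac{w\dot w}{P}.
\label{I12}
\end{equation}

For $M\leq m_1$ there is a sharper estimate. In that case
\[
P-S(t+M^2)=t^2-M^4+(m_-^2-M^2)(m_+^2-M^2)\geq t^2-M^4 .
\]
Together with (\ref{parts}) this gives
\begin{align}
3\int\frac{w\dot w}{P}-S\int\frac{w}{P^2}
&=\int\frac{w^2\dot P+w\dot wP-wS}{P^2}\nonumber\\
&=\int\frac{w}{(t+M^2)P^2}\Big[2t^2+M^2\,\frac{P-S(t+M^2)}{t+M^2}\Big]\nonumber\\
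&\geq\int\frac{t\,(2t-M^2)}{(t+M^2)^5}\cdot\frac{(t+M^2)^4}{P^2}\;\geq\;0 .
\label{I3}
\end{align}
In the last integral, the first factor changes sign once, from negative to positive, and integrates to $1/(12M^4)>0$. The second factor is positive and non-decreasing, which proves the last step.

Let $M\leq m_1$, and insert $x^2\leq\Lambda^2S/2\leq\Lambda^2\dot P/2$. By (\ref{I3}) and (\ref{I12}), the three integrals in (\ref{FXp}) are at most
\[
9\Lambda^2\int\frac{w\dot w}{P},\qquad
6\Lambda^2\int w\dot w\,\frac{2x^2}{P^2},\qquad
\frac{m_h^2}{2}\int\frac{w\dot w}{P}.
\]
For $M>m_1$ we use (\ref{I12}) alone, and the three coefficients may be taken as $12\eta\Lambda^2$, $6\eta\Lambda^2$ and $\eta m_h^2/2$. In both cases (\ref{FDp}) and (\ref{I12}) give $F_\Delta'\leq32\eta\|\Delta\|(1-\omega)^{-3}F_\gamma'$, where $32\|\Delta\|<9M_Z^2\leq9\Lambda^2$. With (\ref{Fg}) and (\ref{max}) we conclude that, for all $|x|\leq\|X\|$,
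\begin{equation}
|F_h'(x)|\leq C\,F_\gamma'(x),\qquad
C=\frac{9\Lambda^2+m_h^2/2}{(1-\omega)^4}\times
\begin{cases}1,&M\leq m_1,\\[2pt] 4M^2/(3m_1^2),&M>m_1.\end{cases}
\label{C}
\end{equation}

\paragraph{General flavor structure.}
Integrating (\ref{C}) gives $|F_h(\lambda)-F_h(\lambda')|\leq C|F_\gamma(\lambda)-F_\gamma(\lambda')|$ for any two eigenvalues of $\cX$. For an odd function $F$, the matrix $F(\cX)$ is block off-diagonal, and its $LR$ block is obtained by applying $F$ to the singular values of $X$. Hence (\ref{Y}) and (\ref{d}) are the $LR$ blocks of $-\epsilon MF_h(\cX)/v$ and $-\epsilon MF_\gamma(\cX)$.

The last step is the standard commutator argument for Lipschitz functions \cite{Kittaneh}. Let $\Pi_i$ project on the two sleptons of flavor $i$. Evaluating the squared Frobenius norm of $[\Pi_i,F(\cX)]$ in the flavor basis and in the eigenbasis of $\cX$ gives
\begin{equation}
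2\sum_{j\neq i}\left(|F(\cX)_{LR,ij}|^2+|F(\cX)_{LR,ji}|^2\right)
=\sum_{n,n'}|(\Pi_i)_{nn'}|^2\,|F(\lambda_n)-F(\lambda_{n'})|^2 .
\end{equation}
The right-hand sides for $F_h$ and $F_\gamma$ can be compared term by term, and we obtain our main result. \emph{For universal soft masses, any complex matrix $X$ obeying (\ref{ccb}) and each flavor $i$,}
\begin{equation}
\boxed{\;\sum_{j\neq i}\left(|Y_{ij}|^2+|Y_{ji}|^2\right)\leq\frac{C^2}{v^2}\sum_{j\neq i}\left(|d_{ij}|^2+|d_{ji}|^2\right).\;}
\label{main}
\end{equation}
The same bound holds for the matrices of \cite{ANS}, made of decoupled blocks $\tilde\mu_L$--$\tilde\tau_R$ and $\tilde\tau_L$--$\tilde\mu_R$ with four independent soft masses. Indeed, (\ref{C}) implies $|F_h(x)|\leq C|F_\gamma(x)|$ in each block.

\paragraph{Optimality.}
Take (\ref{ansatz}) with $X_m=X_t=x$ and $A_y\to0$. By (\ref{divided}), which holds also for $a\neq b$, the ratio $v|Y_{\mu\tau}/d_{\mu\tau}|$ tends to $|F_h'(x)|/F_\gamma'(x)$. Now let $x^2\to\Lambda^2S/2$, $M=m_1$ and $b\gg a\gg\Lambda^2$. Then $P\simeq b(t+a)$ and
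\begin{equation}
F_\gamma'\simeq\frac1{6ab},\qquad F_X'\simeq\frac{3\Lambda^2}{2ab},\qquad F_\Delta'\simeq\frac{\Delta_L}{ab},
\qquad\text{so}\qquad \frac{F_h'}{F_\gamma'}\to9\Lambda^2-6\Delta_L .
\end{equation}
Since $\Delta_L\to0$ for $\tan\beta\to1$, the coefficient $9$ in (\ref{C}) cannot be lowered without strengthening (\ref{ccb}). With $\Lambda$ as in (\ref{Lambda}), this limit is at least $88\%$ of $C$ for every $\tan\beta$.

\subsection{Arbitrary soft masses}

If $D_L$ and $D_R$ are arbitrary, different sources of flavor violation can cancel in the dipole. We therefore bound (\ref{Y}) using stability alone. In this subsection $r=t+m_1^2$, and
\begin{equation}
G_0=(t+D)^{-1},\qquad K=G_0^{1/2}\cX G_0^{1/2},\qquad k=\|K\|,\qquad \kappa^2=\frac{k^2}{1-k^2}.
\end{equation}
Then $G=G_0^{1/2}(1+K)^{-1}G_0^{1/2}$. The spectrum of $K$ is symmetric and $G$ is positive, so $k<1$. We write $\bar G$ for $G$ with $X\to-X$. The two matrices are unitarily equivalent and have norm $1/r$.

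There are unit vectors $u_{L,R}$ for which $k^2=x^2/[(t+a)(t+b)]$, in the notation of (\ref{ccb}). Positivity of $\tilde M^2-m_1^2$ gives $x^2\leq(a-m_1^2)(b-m_1^2)$. With $\sigma=a+b-2m_1^2\geq0$ we find
\begin{equation}
\kappa^2=\frac{x^2}{(t+a)(t+b)-x^2}\leq\frac{\Lambda^2(2m_1^2+\sigma)}{2r(r+\sigma)}
\leq\frac{\Lambda^2}{r}\max\Big(\frac12,\frac{m_1^2}{r}\Big).
\label{kappa}
\end{equation}
The $LR$ and $RL$ blocks of each term in (\ref{Y}) form its part odd in $X$. There are three kinds of terms.

\begin{itemize}
\item Let $B=(1-K^2)^{-1/2}G_0^{1/2}$. Then $B^\dagger B=(G+\bar G)/2$, so $\|B\|^2\leq1/r$. The odd parts of $G$ and of $G+G\cX G$ are $-B^\dagger KB$ and $2B^\dagger K^3(1-K^2)^{-1}B$. Hence
\begin{equation}
\|G_{LR}\|\leq\frac\kappa r,\qquad \|(G+G\cX G)_{LR}\|\leq\frac{2\kappa^3}{r}.
\end{equation}

\item For $p\geq2$, let $B_p=(1+K)^{-1/2}G_0^{1/2}G^{p-1}$, so that $B_p^\dagger B_p=G^{2p-1}$. The matrix $G^p\cX G^p=B_p^\dagger K(1+K)^{-1}B_p$ has its spectrum in $r^{1-2p}[-k/(1-k),\,k/(1+k)]$. Subtracting the midpoint of this interval does not change the $LR$ block, so
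\begin{equation}
\|(G^p\cX G^p)_{LR}\|\leq\frac{k}{1-k^2}\,r^{1-2p}=\kappa\sqrt{1+\kappa^2}\;r^{1-2p}.
\end{equation}

\item In $\frac12(G^p\Delta G^p-\bar G^p\Delta\bar G^p)$ we replace the $2p$ propagators one at a time. Since $\frac12\|G-\bar G\|=\|G_{LR}\|$,
\begin{equation}
\|(G^p\Delta G^p)_{LR}\|\leq2p\,\|\Delta\|\,\kappa\,r^{-2p}.
\end{equation}
\end{itemize}

We sum over $p$ and remove the bino mass with $Mw\leq\sqrt t/2$:
\begin{equation}
|Y_{ij}|\leq\frac\epsilon v\int\sqrt t\,\Big[\frac{\kappa^3}{r}
+\frac1{1-\omega}\Big(\frac{2\|\Delta\|\kappa}{r^2}+\frac{m_h^2\,t\,\kappa\sqrt{1+\kappa^2}}{4r^3}\Big)\Big].
\end{equation}
By (\ref{kappa}) and the substitution $z=m_1^2/r$,
\begin{equation}
\int\frac{\sqrt t\,\kappa^3}{r}\leq\frac{I_3\Lambda^3}{m_1^2},\qquad
\int\frac{\sqrt t\,\kappa}{r^2}\leq\frac{I_1\Lambda}{m_1^2},\qquad
\int\frac{t^{3/2}\kappa}{r^3}\leq\frac{2\Lambda}{5m_1^2},
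\end{equation}
where $I_j=\int_0^1dz\sqrt{1-z}\,\max(\frac12,z)^{j/2}$. The values are
\[
I_3=\frac{\sqrt2}{6}-\frac1{24}+\frac{\pi}{32}<0.3,\qquad
I_1=\frac{\sqrt2}{3}-\frac16+\frac{\pi}{16}<0.51 .
\]
Using $\|\Delta\|\leq0.28M_Z^2$ and $\kappa\leq\Lambda/m_1$ we reach the second result. \emph{For every slepton mass matrix obeying (\ref{ccb}), every bino mass and $i\neq j$,}
\begin{equation}
\boxed{\;|Y_{ij}|\leq\frac{\epsilon\Lambda}{10\,v\,m_1^2}\left[3\Lambda^2+\frac{3M_Z^2+m_h^2\sqrt{1+\Lambda^2/m_1^2}}{1-\omega}\right].\;}
\label{general}
\end{equation}
The power of $m_1$ cannot be improved. For a single block with $a=b=M^2\gg\Lambda^2$ and $X_{\mu\tau}=\Lambda M$, the leading terms of $F_h$ give
\[
|Y_{\mu\tau}|\simeq\frac{\epsilon\Lambda}{12\,v\,m_1^2}\left[2\Lambda^2+\frac{m_h^2}{2}-4(\Delta_L+\Delta_R)\right].
\]

\subsection{Branching ratios}

We take $v=246.2$~GeV, $M_Z=91.19$~GeV, $m_h=125.2$~GeV, $\Gamma_h=4.1$~MeV, $m_\tau=1.777$~GeV, $\Gamma_\tau=2.27\times10^{-12}$~GeV, $\alpha=1/137$ and $\epsilon=8.1\times10^{-4}$. For $i=\mu$, Eqs.~(\ref{main}) and (\ref{widths}) give
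\begin{align}
\BR(h\to\mu\tau)&\leq\frac{m_h\Gamma_\tau C^2}{2\pi\alpha v^2m_\tau^3\Gamma_h}
\Big[\BR(\tau\to\mu\gamma)+\frac{m_\tau^3\Gamma_\mu}{m_\mu^3\Gamma_\tau}\BR(\mu\to e\gamma)\Big]\nonumber\\
&\simeq\frac{C^2}{(689~\mathrm{GeV})^4}\left[\BR(\tau\to\mu\gamma)+6.3\times10^{-4}\,\BR(\mu\to e\gamma)\right].
\label{BR}
\end{align}
The $\mu\to e\gamma$ term in the bracket is below $10^{-16}$, so mixing with the selectrons does not weaken the bound. The choice $i=e$ gives the same relation between $h\to e\tau$ and $\tau\to e\gamma$.

For $M\leq m_1$ the prefactor in (\ref{BR}) is $0.165\,(1-\omega)^{-8}$ at $y=0.1$ and $0.411\,(1-\omega)^{-8}$ at $y=0.5$. It is below one for all $m_1\geq200$~GeV and $y\leq0.5$. Table~\ref{tab} evaluates both closed formulas.

\begin{table}[ht]
\centering
\begin{tabular}{rcccc}
\hline\hline
&\multicolumn{2}{c}{Universal masses, $M\leq m_1$}&\multicolumn{2}{c}{Any soft masses, any $M$}\\
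$m_1$ (GeV)&$y\leq0.1$&$y\leq0.5$&$y\leq0.1$&$y\leq0.5$\\
\hline
100&$3.7\times10^{-7}$&$9.2\times10^{-7}$&$1.2\times10^{-3}$&$3.2\times10^{-3}$\\
200&$1.6\times10^{-8}$&$3.9\times10^{-8}$&$4.1\times10^{-5}$&$1.2\times10^{-4}$\\
500&$7.9\times10^{-9}$&$2.0\times10^{-8}$&$9.3\times10^{-7}$&$2.8\times10^{-6}$\\
1000&$7.1\times10^{-9}$&$1.8\times10^{-8}$&$5.7\times10^{-8}$&$1.7\times10^{-7}$\\
\hline\hline
\end{tabular}
\caption{Upper bounds on $\BR(h\to\mu\tau)$ from Eq.~(\ref{BR}) with the Belle limit (left) and from Eq.~(\ref{general}) (right). The maximum found in \cite{ANS} for trilinear flavor violation corresponds to $1.3\times10^{-4}$.}
\label{tab}
\end{table}

\section{Conclusions}

We have shown that, for universal soft masses and a stable vacuum, the bino contribution to $h\to\mu\tau$ is bounded by the radiative lepton decays, whatever the texture and phases of the trilinear matrix. The reason is that the dipole is a strictly increasing function of the left--right mixing, whose slope controls that of the Higgs amplitude. For sleptons heavier than the bino and than $200$~GeV, and $\tan\beta\lesssim50$, we find $\BR(h\to\mu\tau)<4\times10^{-8}$. This applies to the ansatz of \cite{EFGM}, and lowers the maximum of \cite{ANS} in that region by a factor of about $3000$. It also shows that tuned points of this class cannot lie far above the values seen in scans \cite{Hammad}.

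For a bino heavier than the lightest slepton, our bound on the rate weakens as $(M/m_1)^4$. In that case, and for arbitrary soft masses, Eq.~(\ref{general}) still applies. It improves on the value of \cite{ANS} for $m_1\gtrsim200$~GeV, but not for lighter sleptons.

Both results concern the one-loop bino amplitude in the alignment limit. They do not include wino and higgsino loops, terms suppressed by $m_\tau/M$, two-loop effects, or the non-decoupling contribution that appears with a light second Higgs doublet \cite{BR}. Extending Eq.~(\ref{main}) to the full neutralino and chargino sectors remains open.

\end{document}
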